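# Non-parametric Scaling in the Timing of Extreme Events without Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distributions of the time between extreme events, for different thresholds, often collapse onto a single curve under rescaling. When enough moments are finite, the rescaling can be written in terms of moments alone. When the mean is infinite, Corral proposed a semi-parametric law that requires the exponents, and concluded that no non-parametric law is available. We show that the semi-parametric law does not recover the scale parameter, and that a fully non-parametric law does exist. It rescales each distribution by its knee, a curvature-weighted center of the survivor function in double logarithmic scale. One formula covers all exponents and all regularly or rapidly varying tails, with no moments or smoothness required. The only exception is the pure power law, which has no scale. For a finite sample the error is of order $n^{-1/2}$, where $n$ is the expected number of events beyond the knee, however small a fraction of the data this is. The result tolerates corrections to scaling, an unknown lower cutoff, and short-range correlations. When the Fisher information is finite the rate is optimal. In that case a second step estimates the ratios of scales with the Cramér–Rao variance of an observer who knows the exponents and the whole scaling function.

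## I. Introduction

Earthquakes, solar flares, rainfall and the avalanches of self-organized critical models span a wide range of sizes, and the largest events are too rare to be studied in isolation. Scaling offers a way around this difficulty. If the distribution of the time between events keeps its shape when the threshold defining the events is raised, then ordinary events inform us about extreme ones [1,2].

Let $S(t)$ be the probability that a waiting time, or a quiet time, exceeds $t$. The scaling hypothesis reads

$$
S(t)=a\,I(t/\tau)\qquad\text{for } t>m. \tag{1}
$$

The scale $\tau$ and the amplitude $a$ depend on the threshold, the scaling function $I$ does not, and $m\ge0$ is a lower cutoff. If there is a density, it is $f(t)=(a/\tau)G(t/\tau)$ with $G=-I'$. Typically $G(x)$ behaves as $x^{-\nu}$ for small $x$, and for large $x$ it decays either fast or as $x^{-1-\rho}$.

A scaling law is called non-parametric when $\tau$ and $a$ are obtained from the distribution itself, with no knowledge of the exponents or of $I$. For $\nu<1$ any quantile does the job. The difficulty lies in $\nu\ge1$. Then $I$ diverges at the origin, $a$ tends to zero as $\tau/m$ grows, and almost all the data lie far below $\tau$.

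Corral [1] gave a systematic treatment of this problem. For rapidly decaying $G$ he obtained three laws, for $\nu<1$, $1<\nu<2$ and $1<\nu<3$. The second of them [3,4] is

$$
f(t)=\frac{\langle t\rangle^3}{\langle t^2\rangle^2}\,G\!\left(\frac{\langle t\rangle\,t}{\langle t^2\rangle}\right). \tag{2}
$$

For $0<\rho<1$, where the mean is infinite, he replaced $\tau$ by a rescaled sample mean that depends on $\rho$, and argued that the exponents cannot be eliminated.

Corral and Font-Clos [5] later applied Eq. (2), with sample moments, to word frequencies with power-law tails. Moment ratios are still in current use for locating cutoffs [6]. Other methods optimize the quality of a collapse numerically, over exponents [7] or over free shift factors [8], but provide no error bound for the present problem. In extreme-value statistics, asymptotic results are available when the cutoff has a prescribed form, such as sharp truncation or Weibull tempering [9,10]. Shifts between distributions of unknown shape can be estimated efficiently [11,12], also under truncation [13], but that theory concerns a fixed probability distribution rather than a non-normalizable $G$.

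The purpose of this paper is to give one non-parametric law for all cases and to determine its accuracy. Section II obtains the law for exact distributions. Section III treats finite samples and shows that ignorance of the scaling function has no asymptotic cost. Proofs are completed in the appendices.

Several ingredients are borrowed. Aligning curves by a landmark is a known device [14], as is locating a knee through curvature [15]. Our parametrization of the curve is that of the generalized $h$-index [16]. The last step uses sample splitting [17] and score matching [18,19].

## II. Scaling of the distributions

### A. Sample moments in the case of infinite mean

Consider $N$ independent times obeying Eq. (1), with $I(x)\sim Bx^{-\rho}$ for large $x$ and $0<\rho<1$. The substitute for $\tau$ in Ref. [1] is $\bar t/N^{1/\rho-1}$, with $\bar t$ the sample mean. As $S(t)\sim aB\tau^\rho t^{-\rho}$, the generalized central limit theorem [20] gives, in distribution as $N\to\infty$,

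$$
\frac{\bar t}{N^{1/\rho-1}}\longrightarrow \tau\,[aB\,\Gamma(1-\rho)]^{1/\rho}\,Z,
\qquad \langle e^{-\omega Z}\rangle=e^{-\omega^\rho}. \tag{3}
$$

There are two problems. First, $Z$ remains random however large the sample is. The variance of $\ln Z$ is $\pi^2(\rho^{-2}-1)/6$, so for $\rho=0.6$ one standard deviation is a factor of about 5.5.

Second, the factor $a^{1/\rho}$ is missing in Ref. [1]. For $\nu>1$ and $\tau\gg m$ one has $a\propto(m/\tau)^{\nu-1}$, so the limit in Eq. (3) is proportional to $\tau^{1-(\nu-1)/\rho}$. For the example of that paper, $\nu=1.2$ and $\rho=0.6$, this is $\tau^{2/3}$ instead of $\tau$.

Other moments do not help. By the same theorem, the sample version of $\langle t^2\rangle/\langle t\rangle$ is of order $\tau(Na)^{1/\rho}$, which diverges with $N$. A fractional moment $\langle t^q\rangle$ is dominated by times of order $\tau$ only if $\nu-1<q<\rho$. This interval is unknown and may be empty. We therefore turn to the geometry of the distribution.

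### B. Knee of a survivor function

Let $S$ be any finite, non-negative, non-increasing, right-continuous function on $(0,\infty)$ that tends to zero at infinity and is not identically zero. For each real $s$, the line $p=te^{-s}$ meets the graph of $S$, with its jumps filled in, at exactly one point $(t_S(s),p_S(s))$. This point is defined by

$$
S(t)\le p=te^{-s}\le S(t-). \tag{4}
$$

In double logarithmic scale these lines are the diagonals. The function $U_S=\ln t_S$ has three useful properties.

**(a)** $U_S$ is non-decreasing and $\ln p_S=U_S-s$ is non-increasing. Both are therefore 1-Lipschitz, even if $S$ is a step function.

**(b)** If $S(t)=aI(t/\tau)$ for all $t$, substitution in Eq. (4) gives

$$
U_S(s)=\ln\tau+U_I(s-\sigma),\qquad \sigma=\ln(\tau/a). \tag{5}
$$

**(c)** Let $(t,p)$ be the crossing point of $S$ at $s$. If another such function satisfies $S_1(t)\le e^{\eta}p$ and $S_1(t-)\ge e^{-\eta}p$, with $\eta\ge0$, then $|U_{S_1}(s)-U_S(s)|\le\eta$.

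To check (c), let $t_1$ be the crossing time of $S_1$. If $t_1>e^\eta t$, then $t_1e^{-s}\le S_1(t_1-)\le S_1(t)\le e^\eta te^{-s}$, a contradiction. The case $t_1<e^{-\eta}t$ is symmetric. Taking $\eta=0$ shows that, under Eq. (1), Eq. (5) holds whenever either of its sides exceeds $\ln m$.

We measure curvature by the second difference

$$
\kappa_S(s)=U_S(s+1)-2U_S(s)+U_S(s-1). \tag{6}
$$

It satisfies $|\kappa_S|\le1$ and vanishes for a power law. Let $D(s)$ equal $|\kappa_S(s)|$ on the range of $s$ in use and zero elsewhere. We define a level $\lambda>0$ and a center $s^*$ by

$$
\int [D(s)-\lambda]_+\,ds=\lambda,
\qquad
s^*=\frac1\lambda\int s\,[D(s)-\lambda]_+\,ds, \tag{7}
$$

where $[x]_+=\max(x,0)$. The **knee** is the point

$$
T=t_S(s^*),\qquad A=p_S(s^*). \tag{8}
$$

If $S$ is continuous, $A=S(T)$. If $S$ consists of two power laws joined at a corner, the knee is the corner. Subtracting $\lambda$ removes the weakly curved ends of the distribution, which is why the exponents will play no role.

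### C. Non-parametric scaling form for all exponents

We call $I$ *admissible* if it is a function of the above kind and there are $\alpha,\rho\in[0,\infty]$ such that, for every $y>1$,

$$
\lim_{x\to0}\frac{I(yx)}{I(x)}=y^{-\alpha},
\qquad
\lim_{x\to\infty}\frac{I(yx)}{I(x)}=y^{-\rho}. \tag{9}
$$

A bounded support counts as $\rho=\infty$. In the previous notation, $\alpha=\max(\nu-1,0)$. The class contains the fixed points of the random-thinning renormalization of Ref. [1], as well as its Brownian quiet times and its double power laws. It also contains the marginal case $\nu=1$, logarithmic tails, and tails heavier than the bulk.

Appendix I shows that $\kappa_I$ tends to zero at both ends, and that it vanishes identically only for a pure power law. In every other case Eq. (7), with $D=|\kappa_I|$, has a unique solution.

By Eq. (5), the knee moves with the graph under rescaling. We use the two free constants in the definition of $I$ to put its knee at $(1,1)$, so that $s^*=0$ and $U_I(0)=0$. From now on $\lambda$ is the level of $I$, and $R\ge1$ is any number such that

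$$
|\kappa_I(s)|\le\lambda/8\qquad\text{for }|s|\ge R. \tag{10}
$$

Now let $S$ obey Eq. (1), and compute its knee on the range $t_S(s)>3m$. There $t_S(s-1)>m$, so $\kappa_S(s)=\kappa_I(s-\sigma)$. If $\tau>3e^Rm$, this range contains $|s-\sigma|\le R$, which carries all the weight in Eq. (7). The level of $S$ is then $\lambda$ and its center is $\sigma$. We have obtained the following.

**Result 1.** *Let $I$ be admissible and not a pure power law. If Eq. (1) holds and $\tau>3e^Rm$, then $T=\tau$ and $A=a$ exactly. Hence $S(t)=A\,I(t/T)$ for $t>m$ and, when there is a density,*

$$
f(t)=\frac{S(T)}{T}\,G\!\left(\frac tT\right). \tag{11}
$$

The exception is unavoidable, because for $I\propto x^{-\rho}$ the distribution depends only on the product $a\tau^\rho$. Note also that Eq. (11) is exact at finite $\tau/m$, whereas Eq. (2) inherits from $\langle t\rangle$ a relative correction of order $(m/\tau)^{2-\nu}$. Table I compares the different forms.

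**Table I.** Rescaling of the axes. The first four rows are from Ref. [1].

| Case | Abscissa | Ordinate |
|---|---|---|
| fast tail, $\nu<1$ | $t/\langle t\rangle$ | $\langle t\rangle f$ |
| fast tail, $1<\nu<2$ | $\langle t\rangle t/\langle t^2\rangle$ | $\langle t^2\rangle^2f/\langle t\rangle^3$ |
| fast tail, $1<\nu<3$ | $\langle t^2\rangle t/\langle t^3\rangle$ | $\langle t^3\rangle^3f/\langle t^2\rangle^4$ |
| $\rho<1<\nu$ (inconsistent, by Eq. (3)) | $N^{1/\rho-1}t/\bar t$ | $\bar t^{\,\nu}f/N^{\nu(1/\rho-1)}$ |
| any admissible $I$ but a pure power law | $t/T$ | $Tf/S(T)$ |

## III. Scaling of finite samples

Throughout this section $I$ is as in Result 1, all times are positive, and the sample size $N$ is fixed. The relevant quantity is $n=Na$, the expected number of times beyond the knee.

### A. Empirical knee and error of the collapse

Real distributions obey Eq. (1) only approximately. We measure the corrections to scaling above a time $t_0$ by

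$$
\varepsilon(t_0)=\sup_s\,|U_S(s)-\ln\tau-U_I(s-\sigma)|, \tag{12}
$$

where $s$ ranges over the values for which $t_S(s)$ or $\tau\,t_I(s-\sigma)$ exceeds $t_0$. This function is non-increasing. By property (c), $\varepsilon(t_0)\le\eta$ if $S(t)$ and $aI(t/\tau)$ agree within a factor $e^{\eta}$ for $t>t_0$. In particular $\varepsilon(m)=0$ under exact scaling.

Let $\hat S$ be the empirical survivor function, and let $\hat t,\hat p,\hat U,\hat\kappa$ be the quantities derived from it. The number $\hat k=N\hat p$ is an interpolated rank, counted from the longest time. The top of a sample shows spurious curvature, which must be discarded. Given a confidence parameter $z\ge1$, we call $s$ *significant* if $\hat\kappa(s)\ne0$ and

$$
\hat k(s)\,\hat\kappa(s)^2\ \ge\ z\log_2\frac{2}{|\hat\kappa(s)|}. \tag{13}
$$

We set $\hat D=|\hat\kappa|$ at significant points with $\hat t(s)>3t_0$, and $\hat D=0$ elsewhere. Equations (7) and (8) then give the empirical knee $(\hat T,\hat A)$. The rescaled curve is $\hat I(x)=\hat S(\hat Tx)/\hat A$. Appendix II proves the following bound.

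**Result 2.** *There are constants $c,C>0$, depending only on $\lambda$ and $R$, with the following property. Let the $N$ times be independent, and suppose that $n\ge Cz$, $t_0\le c\tau$, $\varepsilon(t_0)\le c$ and $0<y\le c\sqrt n$. Then, with probability at least $1-4e^{-z/4096}-2e^{-y^2}$, the empirical knee exists and*

$$
\left|\ln\frac{\hat T}{\tau}\right|+\left|\ln\frac{\hat A}{a}\right|
+\sup_{|s|\le R}|U_{\hat I}(s)-U_I(s)|
\le C\left[\frac{y}{\sqrt n}+\varepsilon(c\tau)\right]. \tag{14}
$$

The supremum is the distance between the rescaled data and the scaling function in the double logarithmic plot, on a window that can be chosen as wide as desired. For a failure probability $\delta$ one can take $z=4096\ln(8/\delta)$, whatever $I$ is. The statistical error is then at most $C\sqrt{\ln(4/\delta)/n}$.

The bound does not deteriorate as $\tau/m$ or $N/n$ grows. Corrections to scaling near $t_0$ only have to be smaller than a constant, and do not enter the error. Each sample is rescaled separately, so samples for different thresholds may come from the same record.

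### B. Unknown lower cutoff and correlated times

The value of $t_0$ can also be left to the data. Measure time in any fixed unit. Choose a significant point $s_1$ at which $|\hat\kappa|\ln\hat t$ is at least half its supremum over significant points, and set

$$
t_0=\hat t(s_1)^{1/2}. \tag{15}
$$

Suppose that, for some constant $b$,

$$
|\kappa_I(s)|\le \frac b{|s|}\ \text{ for all } s\neq 0,
\qquad
\varepsilon(t)\le\frac{b}{\ln t}\ \text{ for } t\ge3. \tag{16}
$$

These conditions ask only for logarithmic decay of the curvature and of the corrections. *Then Result 2 holds for the choice (15), with the two conditions on $t_0$ replaced by $\tau\ge C$, and with constants that also depend on $b$.* The confidence parameter is now the only number to be chosen.

Independence can be relaxed as well, which matters for natural hazards. Suppose that the times have common survivor function $S$, and that the exceedance counts have a bounded Fano factor,

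$$
\operatorname{Var}[N\hat S(t)]\le V\,NS(t)\qquad\text{for all }t. \tag{17}
$$

For a stationary sequence one can take $V=1+2\sum_{l\ge1}r_l$, with $r_l$ the maximal correlation between two times at lag $l$. *Under the other conditions of Result 2, the bound (14) on $\hat T$ and $\hat A$ then holds with probability at least $1-C(V/z+\sqrt V/y)$.* Both statements are proved in Appendix II.

### C. Comparison with a known scaling function

We now ask what could be gained by knowing $I$. We take the model of Ref. [1], in which the times are independent, Eq. (1) is exact, and no time is smaller than $m$. Thus $a=1/I(m/\tau)$.

Let $g(u)=e^uG(e^u)$, and suppose that $\sqrt g$ is locally absolutely continuous. We assume that

$$
J=\min_{\gamma}\int\left(\frac{g'}{g}+\gamma\right)^2 g\,du<\infty, \tag{18}
$$

and write $\psi=-(g'/g+\gamma)$ for the minimizing $\gamma$. One has $J>0$, as $I$ is not a pure power law.

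The condition holds for $G\propto x^{-\nu}e^{-x}$ with $\nu<3$. It also holds for the double power law $G\propto x^{-\nu}/(1+x^\beta)$, with $\beta=1+\rho-\nu>0$, when $2\beta>\nu-1$. This includes the example of Ref. [1]. Appendix III proves the next two results.

**Result 3.** *Let $\tau>m$ and $0<y\le c\sqrt n$, with $c$ depending on $I$. Any estimator of $\ln\tau$, even one that uses $I$ and $m$, errs by at least $y/\sqrt n$ with probability at least $\frac14e^{-24Jy^2}$, at one of the two scales $\tau$ and $\tau e^{2y/\sqrt n}$. Moreover, the Fisher information of the sample about $\ln\tau$ is at most $nJ$.*

So $n\to\infty$ is necessary for recovering the scale. The statistical term in Eq. (14) has the best possible dependence on both $n$ and the confidence level.

The optimal constant can be reached too. Consider independent samples $j=1,\dots,M$, with $M$ fixed, $n_j\to\infty$ and $m/\tau_j\to0$. Let $L$ be any deterministic sequence tending to infinity slowly enough that $L\le\ln\ln n_j$ and $e^{L+2}m\le\tau_j$ for all $j$. The procedure has three steps.

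1. Set aside a fraction $1/L$ of the first sample and call it sample 0. Compute the knees of all samples, with $t_0=m$ and $z=L$.

2. Put $\hat n_0=N_0\hat A_0$, and for a function $\chi$ let $[\chi]=\hat n_0^{-1}\sum_i\chi(\ln(t_i/\hat T_0))$, summed over sample 0. Consider the smooth functions $\varphi$ supported in $[-L,L]$ with $|\varphi|,|\varphi'|,|\varphi''|\le L$ and $|[\varphi]|\le\hat n_0^{-1/3}$. Choose among them one, $\hat\varphi$, that minimizes $[\varphi^2-2\varphi']$ to within $1/L$.

3. For each sample $j\ge1$, let $\tilde T_j$ be the solution, nearest to $\hat T_j$ in logarithmic scale, of

$$
\sum_i\hat\varphi\!\left(\ln\frac{t_i}{\tilde T_j}\right)=0. \tag{19}
$$

Equation (19) is again a moment condition, but with a bounded function learned from the data in place of a power of $t$.

**Result 4.** *For any two samples $j\ne l$, in distribution,*

$$
\frac{\ln(\tilde T_j/\tilde T_l)-\ln(\tau_j/\tau_l)}{\sqrt{(n_j^{-1}+n_l^{-1})/J}}\longrightarrow\mathcal N(0,1). \tag{20}
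$$

The ratios $\tau_j/\tau_l$ are what align the time axes in a collapse. By Result 3, the variance in Eq. (20) attains the Cramér–Rao bound of an observer who knows the whole scaling function.

## IV. Summary

A scaling law free of exponents and of the scale parameter exists whether or not the mean waiting time is finite. It consists of measuring time in units of the knee $T$ and probability in units of $S(T)$. The same rule replaces the three moment laws of Ref. [1] and its semi-parametric law. It applies to every scaling function with regularly or rapidly varying ends, except the pure power law.

Its accuracy is governed by the number $n$ of events beyond the knee. The error is of order $n^{-1/2}$ plus the corrections to scaling at times of order $\tau$ and above. With finite Fisher information this rate cannot be improved, and a second step attains the optimal constant.

The numerical constants in Result 2 are crude, and we have not studied the performance at moderate $n$. When $J$ is infinite, as for a sharp truncation, Result 2 still holds but faster rates are not excluded. Scaling functions with persistent log-periodic oscillations fall outside Eq. (9).

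## Appendix I: Existence of the knee

Write $U=U_I$ and $\xi(u)=u-\ln I(e^u)$. Equation (4) says that $\xi(U(s)-)\le s\le\xi(U(s))$.

Suppose that $I$ has unbounded support. Then $U(s)\to\infty$ as $s\to\infty$, and Eq. (9) gives $\xi(u+v)-\xi(u)\to(1+\rho)v$ for $v>0$. Fix $y>0$.

If $v>y/(1+\rho)$, it follows that $\xi(U(s)+v)>s+y$ for large $s$. If $0<v<y/(1+\rho)$, choose $v'>0$ with $(1+\rho)(v+v')<y$. As $\xi(U(s)-v')\le s$, we get $\xi(U(s)+v)<s+y$ for large $s$. Hence

$$
U(s+y)-U(s)\to\frac{y}{1+\rho}\qquad(s\to\infty). \tag{21}
$$

For bounded support $U$ converges, so Eq. (21) holds with $\rho=\infty$. The same argument at $-\infty$ gives the limit $y/(1+\alpha)$. Therefore $\kappa_I\to0$ at both ends.

If $\kappa_I\equiv0$, then $U(s+1)-U(s)$ has period one, and it is constant by Eq. (21). In turn $U(s+y)-U(s)$ has period one for every $y$, and so equals $y/(1+\rho)$. Thus $U$ is linear. Its slope is not zero, since $U(-\infty)=-\infty$, and so $I$ is a pure power law.

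Otherwise, the function

$$
\Phi(\ell)=\int[\,|\kappa_I|-\ell\,]_+\,ds-\ell
$$

is finite and continuous for $\ell>0$. It is positive for small $\ell$, negative at $\ell=1$, and decreases with slope at most $-1$. So it has a unique zero $\lambda\in(0,1)$. The weight $[\,|\kappa_I|-\lambda\,]_+$ has bounded support, and $s^*$ is well defined.

## Appendix II: Error of the empirical knee

We write $U=U_S$ and $k=Np_S$, so that $\hat U-U=\ln(\hat k/k)$. The function $k$ is continuous and non-increasing, with limits $N$ and $0$. We also define

$$
\Delta(s)=\hat U(\sigma+s)-\ln\tau-U_I(s),
\qquad
d=|\Delta(0)|+\int_{-R-1}^{R+1}|\Delta(s)|\,ds.
$$

### A. Stability

Assume that $3t_0<\tau e^{-R-1}$, that $n\ge4e^{R+1}z\lambda^{-2}\log_2(4/\lambda)$, and that

$$
d\le\lambda/10,\qquad \hat D(\sigma+s)\le\lambda/2\ \text{ for }|s|>R. \tag{22}
$$

By property (a) and $|\Delta(0)|\le1$, for $|s|\le R$ we have $\hat t(\sigma+s)\ge\tau e^{-R-1}$ and $\hat k(\sigma+s)\ge ne^{-R-1}$. So every such point with $|\hat\kappa|>\lambda/2$ is significant and has $\hat t>3t_0$.

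For $\ell\ge\lambda/2$, the function $[\hat D(\sigma+s)-\ell]_+$ therefore equals $[\,|\hat\kappa(\sigma+s)|-\ell\,]_+$ on $[-R,R]$ and vanishes outside. Also, by Eq. (6),

$$
\int_{-R}^R|\hat\kappa(\sigma+s)-\kappa_I(s)|\,ds\le4d.
$$

Hence the empirical version of $\Phi$ differs from $\Phi$ by at most $4d$ for $\ell\ge\lambda/2$. Its zero $\hat\lambda$ exists and satisfies $|\hat\lambda-\lambda|\le4d$, so $\hat\lambda>\lambda/2$.

After the shift by $\sigma$, the two weights in Eq. (7) differ by at most $4d(1+2R)$ in $L^1$. The weight of $I$ has first moment zero, so the empirical center $\hat s$ obeys

$$
|\hat s-\sigma|\le\frac{4dR(1+2R)}{\hat\lambda}\le\frac{24R^2d}{\lambda}. \tag{23}
$$

By property (a), both $|\ln(\hat T/\tau)|$ and $|\ln(\hat A/a)|$ are at most $|\hat s-\sigma|+d$. Finally, $U_{\hat I}(s)=\hat U(\hat s+s)-\ln\hat T$, whence

$$
|U_{\hat I}(s)-U_I(s)|\le|\hat s-\sigma|+|\Delta(s)|+|\ln(\hat T/\tau)|. \tag{24}
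$$

It remains to verify Eq. (22) and to bound $\Delta$.

### B. Independent times

Let $F_N$ be the empirical distribution function of $N$ independent uniform variables $W_i$. Wellner's inequalities [21] state that, for $x\ge1$ and $h(x)=x\ln x-x+1$,

$$
P\Big(\sup_{p_0\le p\le1}\frac{F_N(p)}p\ge x\Big)\le e^{-Np_0h(x)},
\qquad
P\Big(\inf_{p_0\le p\le1}\frac{F_N(p)}p\le\frac1x\Big)\le e^{-Np_0h(1/x)}.
$$

Represent the sample so that $t_i>t$ exactly when $W_i<S(t)$. At a crossing point $(t,p)$ of $S$ we then have $\hat S(t)\le F_N(p)$ and $\hat S(t-)\ge F_N(p-)$. For $0<\eta\le1$ one has $h(e^{\pm\eta})\ge\eta^2/4$. Property (c) gives

$$
P\Big(\sup_{s:\,k(s)\ge K}|\hat U(s)-U(s)|>\eta\Big)\le2e^{-K\eta^2/4}. \tag{25}
$$

*Near the knee.* Take $c<e^{-R-1}/3$. For $|s|\le R+1$ we have $\tau t_I(s)>c\tau$, so the error in Eq. (5) at $\sigma+s$ is at most $\varepsilon(c\tau)\le c$. In particular $k(\sigma+s)\ge ne^{-R-2}$. By Eq. (25), except with probability $2e^{-y^2}$,

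$$
\sup_{|s|\le R+1}|\Delta(s)|\le2e^{1+R/2}\frac y{\sqrt n}+\varepsilon(c\tau). \tag{26}
$$

For small $c$ this is at most $\lambda/[10(2R+3)]$, which gives $d\le\lambda/10$.

*Away from the knee.* For $j=0,1,\dots$, let $k_j=z\,4^{j-1}(1+j)$. Let $E_j$ be the event that $|\hat U-U|\le2^{-j}/16$ wherever $k\ge k_j$. By Eq. (25), $E_j$ fails with probability at most $2q^{1+j}$, where $q=e^{-z/4096}$. So all the $E_j$ hold except with probability $4q$. This follows by summation if $q\le1/2$, and is trivial otherwise.

Let $s$ be significant, with $2^{-j-1}<|\hat\kappa(s)|\le2^{-j}$. Equation (13) gives $N\ge\hat k(s)\ge4k_j$. We claim that $k(s+1)\ge k_j$ on $E_j$. If not, there is $s'<s+1$ with $k(s')=k_j$, and then

$$
\hat k(s)\le e\,\hat k(s+1)\le e\,\hat k(s')\le e^{17/16}k_j<4k_j,
$$

a contradiction.

Thus $E_j$ applies at $s-1$, $s$ and $s+1$. It gives $|\hat\kappa(s)-\kappa_S(s)|\le2^{-j-2}<|\hat\kappa(s)|/2$, and also $t_S(s-1)\ge e^{-17/16}\hat t(s)>\hat t(s)/3$. Consequently, at every significant point,

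$$
|\hat\kappa(s)|\le2|\kappa_S(s)|\le2|\kappa_I(s-\sigma)|+8\,\varepsilon\big(\hat t(s)/3\big). \tag{27}
$$

If $\varepsilon(t_0)\le\lambda/32$, Eqs. (10) and (27) give the second part of Eq. (22). Equations (23), (24) and (26) now prove Result 2.

### C. Choice of the lower cutoff

The events used above do not involve $t_0$. On them, Eq. (14) holds simultaneously for all allowed values of $t_0$. It suffices to show that the choice (15) is allowed for large $\tau$. Note that $\varepsilon(c\tau)\le c$ then holds by Eq. (16), so Eq. (26) is available.

Somewhere in $[-R,R]$ one has $|\kappa_I|>\lambda$. By Eq. (26), the corresponding empirical point has $|\hat\kappa|>\lambda/2$, is significant, and satisfies $\ln\hat t\ge\frac12\ln\tau$. Therefore

$$
|\hat\kappa(s_1)|\ln\hat t(s_1)\ge(\lambda/8)\ln\tau.
$$

As $|\hat\kappa|\le1$, this forces $\hat t(s_1)\ge9$ for large $\tau$.

Put $x=|s_1-\sigma|$. Since $|\hat U-U|\le1/16$ at significant points, Eq. (16) gives $|\ln\hat t(s_1)-\ln\tau|\le x+b+1$. Equations (16) and (27) then yield

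$$
\frac\lambda8\ln\tau\le2\min(1,b/x)\,(\ln\tau+x+b+1)+16b
\le\frac{2b}{x}\ln\tau+20b+2.
$$

For large $\tau$ this implies $x\le32b/\lambda$. So $t_0$ is within a bounded factor of $\sqrt\tau$, and both $t_0\le c\tau$ and $\varepsilon(t_0)\le c$ follow.

### D. Correlated times

Equation (17) extends to left limits by bounded convergence. Apply Chebyshev's inequality to $\hat S(t)$ and $\hat S(t-)$ at a crossing point. For $0<\eta\le1$ we have $e^\eta-1\ge\eta$ and $1-e^{-\eta}\ge\eta/2$, so property (c) gives

$$
P\big(|\hat U(s)-U(s)|>\eta\big)\le\frac{5V}{k(s)\eta^2}. \tag{28}
$$

Integration over $\eta$ shows that $\min(|\hat U-U|,1)$ has mean at most $2\sqrt{5V/k}$. This is at most $C\sqrt{V/n}$ for $|s-\sigma|\le R+1$.

By Markov's inequality, the value of this truncated error at $\sigma$ plus its integral over that window is at most $y/\sqrt n$, except with probability $C\sqrt V/y$. As $\hat U-U$ is 1-Lipschitz and $y/\sqrt n<1/2$, the truncation is then never active. Hence $d\le y/\sqrt n+(2R+3)\varepsilon(c\tau)$.

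The second part of Eq. (22) needs only the finitely many events $E_j$ with $2^{-j}>\lambda/2$ and $k_j<N$. For such $j$ let $\eta=2^{-j}/16$. For each $i\ge0$ with $k_je^{i\eta/2}<N$, take the largest $s$ at which $k(s)=k_je^{i\eta/2}$.

If $|\ln(\hat k/k)|\le\eta/2$ at all these points, then $E_j$ holds, because $k$ and $\hat k$ are monotone and at most $N$. Summing Eq. (28) over $i$ bounds the failure probability by $CV/(k_j\eta^3)\le C'V/z$. The stability argument completes the proof.

## Appendix III: Lower bound and efficient collapse

### A. Lower bound

Let $q_\theta(u)=e^{-\gamma\theta/2}\sqrt{g(u-\theta)}$. Restricted to $u>\ln(m/\tau)$ and normalized in $L^2$, this is the square root of the density of $\ln(t/\tau)$ when the scale is $\tau e^\theta$.

Its derivative in $\theta$ is $\frac12\psi(u-\theta)q_\theta(u)$. So the score at $\theta=0$ is $\psi$ minus its mean, and its variance is at most $a\int\psi^2g=aJ$. This proves the bound on the Fisher information.

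The derivative has $L^2$ norm $\frac12e^{-\gamma\theta/2}\sqrt J$. For $\theta>0$ with $|\gamma|\theta\le1$, we get $\|q_\theta-q_0\|\le\frac12\theta\sqrt{3J}$. The restriction of $q_0$ has squared norm $1/a$, and any two nonzero vectors satisfy

$$
\left\|\frac{v}{\|v\|}-\frac{w}{\|w\|}\right\|\le\frac{2\|v-w\|}{\|v\|}.
$$

The $L^2$ distance $H$ between the two root densities thus obeys $H^2\le3aJ\theta^2$.

Le Cam's inequality [22] states that $\int\min(p_0,p_1)\ge\frac12(\int\sqrt{p_0p_1})^2$ for any two densities. We apply it to the two laws of the whole sample. For $H\le1$, any test between the two scales has an error probability, under one of them, of at least

$$
\tfrac14(1-H^2/2)^{2N}\ge\tfrac14e^{-2NH^2}\ge\tfrac14e^{-6nJ\theta^2}.
$$

An estimate with error below $\theta/2$ identifies the right scale. Taking $\theta=2y/\sqrt n$, and using $a\le1$ to ensure $H\le1$, gives Result 3.

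### B. Attainment of the bound

Let $\mu=g\,du$, let $\|\cdot\|$ now denote the norm of $L^2(\mu)$, and write $\chi_\theta(u)=\chi(u-\theta)$. For sample $j$, let $\mu_j$ give mass $1/n_j$ to each point $\ln(t_i/\tau_j)$. Its mean is $\mu$ on $u\ge-L-1$. Let $n_*=\min_{0\le j\le M}n_j$. The symbols $O_P$ and $o_P$ denote orders in probability.

*Uniform error.* Since $(e^{\gamma u/2}\sqrt g)'=-\frac12e^{\gamma u/2}\psi\sqrt g$, the Cauchy–Schwarz inequality gives $g(u)\le Ce^{C|u|}$. Hence $\mu(-L-1,\infty)\le e^{CL}$ for large $L$. By the choice of $L$, this grows more slowly than any power of $n_*$.

Integration by parts gives

$$
(\mu_j-\mu)(\chi_\theta)=\int\chi_\theta'(u)\,(\mu_j-\mu)(u,\infty)\,du,
$$

and $\mu_j(u,\infty)$ has variance at most $\mu(u,\infty)/n_j$. Therefore, uniformly over $|\theta|\le1$ and over smooth $\chi$ supported in $[-L,L]$ with $|\chi'|\le4L^2$,

$$
|\mu_j(\chi_\theta)-\mu(\chi_\theta)|=O_P\big(e^{CL}n_j^{-1/2}\big),
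\qquad
|\mu(\chi_\theta)-\mu(\chi)|\le e^{CL}|\theta|. \tag{29}
$$

This covers $\chi=\varphi,\varphi',\varphi^2$ for all the functions of step 2. By Result 2, $\hat T_0/\tau_0$ and $\hat n_0/n_0$ are $1+O_P(n_0^{-1/2})$. Hence, uniformly over the same functions,

$$
[\chi]-\mu(\chi)=o_P(n_0^{-1/3}). \tag{30}
$$

*Convergence of $\hat\varphi$.* Integration by parts also gives $\mu(\varphi')=\mu(\varphi\psi)+\gamma\mu(\varphi)$, so

$$
\mu(\varphi^2-2\varphi')=\|\varphi-\psi\|^2-J-2\gamma\mu(\varphi). \tag{31}
$$

The function $\psi$ can be approximated in norm by smooth, compactly supported $\varphi$ with $\mu(\varphi)=0$. If $\mu$ is finite, this holds because the minimization in Eq. (18) makes $\mu(\psi)=0$. If $\mu$ is infinite, it holds because $\varphi\mapsto\mu(\varphi)$ is unbounded in this norm, so its kernel is dense.

By Eq. (30), any fixed $\varphi$ of this kind is allowed in step 2 with probability tending to one. Equation (30) also gives $\mu(\hat\varphi)=O_P(n_0^{-1/3})$. Comparing $\hat\varphi$ with $\varphi$ through Eqs. (30) and (31), we find $\|\hat\varphi-\psi\|^2\le\|\varphi-\psi\|^2+o_P(1)$. It follows that, in probability,

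$$
\|\hat\varphi-\psi\|\to0,\qquad\mu(\hat\varphi^2)\to J,\qquad\mu(\hat\varphi')\to J. \tag{32}
$$

*Solution of Eq. (19).* Put $\Psi(\theta)=\mu(\hat\varphi_\theta)$, $\Psi_j(\theta)=\mu_j(\hat\varphi_\theta)$ and $r=n_*^{-1/4}$. By Eqs. (29) and (32), all these functions have derivative $-J+o_P(1)$, uniformly on $[-r,r]$. Their values at zero are $o_P(r)$.

With probability tending to one, they therefore have unique zeros $\theta^*$ and $\theta_j$ in that interval, all of size $o_P(r)$. As $\ln(\hat T_j/\tau_j)=o_P(r)$ too, step 3 selects $\tilde T_j=\tau_je^{\theta_j}$. The mean value theorem gives

$$
\theta_j-\theta^*=\frac{\Psi_j(\theta^*)}{J+o_P(1)}.
$$

Now condition on sample 0, which fixes $\hat\varphi$ and $\theta^*$. Then $\sqrt{n_j}\,\Psi_j(\theta^*)$ is a sum of independent terms, each bounded by $L/\sqrt{n_j}\to0$. The terms have mean zero because $\Psi(\theta^*)=0$, and their total variance is $\mu(\hat\varphi_{\theta^*}^2)\to J$.

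By Lindeberg's theorem, the variables $\sqrt{n_jJ}\,(\theta_j-\theta^*)$ converge jointly to independent standard normal variables. The common offset $\theta^*$ cancels in $\tilde T_j/\tilde T_l$, and the removal of sample 0 changes $n_1$ only by a factor tending to one. This proves Eq. (20).
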